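\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha_{s,N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks
\title[Extremals for the fractional Trudinger--Moser inequality]{Extremals for the sharp Trudinger--Moser inequality in Sobolev--Slobodeckij spaces}
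\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the sharp Trudinger--Moser inequality for the Gagliardo seminorm of $W^{s,p}(\R^N)$, $sp=N$, has an extremal function for every $N\ge1$, every $0<s<1$ and every measurable set of finite measure. The same holds with every singular weight $|x|^{-\beta}$, $0<\beta<N$, and all maximizing sequences are precompact. This settles the remaining question of Parini and Ruf. For $p\ne2$, attainment was known on balls and on sets close to balls, in perturbative ranges of the parameters. We also obtain critical extremals on $\R^N$ under the full norm, and a variational formula for the concentration level. The proof rests on an exact expansion of the energy around the logarithm, and it requires no classification of bubbles and no regularity theory.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with extremal functions for the Trudinger--Moser inequality in the spaces $W^{s,p}(\R^N)$, $sp=N$, at the sharp exponent. Our aim is to prove their existence with no restriction on the dimension, on the order $s\in(0,1)$, or on the shape of the domain.

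We begin with the first-order theory. Moser \cite{Moser} showed that $N|\mathbb S^{N-1}|^{1/(N-1)}$ is the largest $\alpha$ for which $\int_\Omega\exp(\alpha|u|^{N/(N-1)})\,dx$ is bounded on the set of $u\in W^{1,N}_0(\Omega)$ with $\|\nabla u\|_N\le1$. Compactness fails at this exponent, but maximizers exist.
\begin{thmA}[Carleson and Chang \cite{CC}, Flucher \cite{Flucher}, Lin \cite{Lin}]
On a smooth bounded domain in $\R^N$, $N\ge2$, Moser's supremum is attained at the sharp exponent.
\end{thmA}
Carleson and Chang treated the ball. They bounded the functional along concentrating sequences and found a function above that bound. Other domains were reached by harmonic transplantation, which also applies to singular weights \cite{CR,CRN}. Extremals on the whole space are due to Ruf \cite{Ruf} and to Li and Ruf \cite{LiRuf}.

Now let $N\ge1$, $0<s<1$, $p=N/s$, $q=p/(p-1)$, and
\[
 [u]_{s,p}^p=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{2N}}\,dx\,dy .
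\]
We write $X(\Omega)$ for the space of $u\in W^{s,p}(\R^N)$ with $u=0$ almost everywhere outside $\Omega$. Parini and Ruf \cite{PR}, and Iula \cite{Iula} for $N=1$, found that the exponent under the constraint $[u]_{s,p}\le1$ cannot exceed
\begin{equation}\label{eq:alpha}
 \al=N\Bigl(\int_0^\infty h^pk_N(h)\,dh\Bigr)^{\frac1{p-1}},\qquad
 k_N(h)=2|\mathbb S^{N-1}|^2\,\frac{e^{-Nh}(1+e^{-2h})}{(1-e^{-2h})^{N+1}} .
\end{equation}
Three questions were left in \cite[Section~6]{PR}: the optimality of $\al$, the validity of the inequality at the optimal exponent, and the existence of a maximizer. Le and Wei recently settled the first two. Put $\Phi_p(t)=\sum_{j\ge p-1}t^j/j!$, where $j$ runs over integers.
\begin{thmB}[Le and Wei {\cite[Theorems 1.1 and 1.2]{LW}}]
Let $0\le\beta<N$ and $\theta=1-\beta/N$. If $|\Omega|<\infty$, $u\in X(\Omega)$ and $[u]_{s,p}\le1$, then
\[
 \int_\Omega e^{\theta\al|u|^q}|x|^{-\beta}\,dx\le C_{N,s,\beta}|\Omega|^\theta .
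\]
In addition, $\int_{\R^N}\Phi_p(\al|u|^q)\,dx$ is bounded under the constraint $[u]_{s,p}^p+\|u\|_p^p\le1$.
\end{thmB}
On the third question the following is known. In the Hilbert case $N=1$, $s=1/2$, Mancini and Martinazzi \cite{MM} obtained maximizers on intervals and on the line. The singular problem on intervals was solved in \cite[Theorem~1.9]{LW} and, with an additional $L^2$ term in the energy, by Guo and Wang \cite{GW}. For $p\ne2$ the only results we know are \cite[Theorem~1.4 and Corollary~5.2]{LW}. They give maximizers on balls, and on bounded open sets containing a ball of sufficiently large relative volume, when $N\ge2$, $\beta=0$ and $s$ is close to one. They also cover centered balls when $\beta$ is close to $N$.

We answer the question in full. Set
\[
 \mathcal S_\beta(\Omega)=\sup\Bigl\{\int_\Omega\bigl(e^{\theta\al|u|^q}-1\bigr)|x|^{-\beta}dx:\ u\in X(\Omega),\ [u]_{s,p}\le1\Bigr\}.
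\]
The concentration level $\mathcal C_\beta(\Omega)$ is the supremum of the upper limits of these integrals along admissible sequences tending weakly to zero. If $X(\Omega)=\{0\}$ there is nothing to prove.
\begin{theorem}\label{th:main}
Let $N\ge1$, $0<s<1$, $sp=N$ and $0\le\beta<N$. Let $\Omega\subset\R^N$ be a measurable set of finite measure with $X(\Omega)\ne\{0\}$. Then
\[
 \mathcal S_\beta(\Omega)>\mathcal C_\beta(\Omega),
\]
and $\mathcal S_\beta(\Omega)$ is attained. Every maximizing sequence has a subsequence which converges strongly in $W^{s,p}(\R^N)$. Every maximizer has seminorm one and does not change sign.
\end{theorem}
Thus extremals exist on every set to which the first part of Theorem B applies. The set need not be open or bounded, and the pole of the weight may lie anywhere.

\subsection{The whole space}
On $\R^N$ a maximizing sequence may also lose compactness by spreading out. At the sharp exponent this does not prevent attainment.
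\begin{theorem}\label{th:whole}
Let $N\ge1$, $0<s<1$ and $sp=N$. Then
\[
 \mathcal S=\sup\Bigl\{\int_{\R^N}\Phi_p(\al|u|^q)\,dx:\ u\in W^{s,p}(\R^N),\ [u]_{s,p}^p+\|u\|_p^p\le1\Bigr\}
\]
is attained by a nonnegative radially nonincreasing function.
\end{theorem}
The single case $p=2$ is \cite[Theorem~1.2]{MM}, which we quote. We prove all the others. By \cite[Theorem~1.3]{LW}, the affine suprema on centered balls and on $\R^N$ equal the Euclidean ones. Since the affine admissible classes are larger, these suprema are attained as well. Anisotropic and regional seminorms are not considered here.

\subsection{The concentration level}
For $p\ne2$ we know no formula for the limiting bubble or for the Green function, so we compare $\mathcal S_\beta$ with $\mathcal C_\beta$ without computing either. A concentrating sequence leaves an outer profile $G$ and an inner profile $Z$, and its limiting value is at most a number $\cL_0(G,Z)$. We join the same two profiles across a neck of finite logarithmic length $L$. Strict convexity of $t^q$ gains $c/L$. For suitable $L$, the errors caused by joining the profiles and by restoring the exterior condition are $o(1/L)$. As a by-product, Corollary \ref{cor:level} expresses $\mathcal C_\beta(\Omega)$ as a universal constant times a factor depending on $\Omega$, as in Flucher's concentration formula \cite{Flucher}. We do not evaluate this constant in closed form.

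Several ingredients have precedents. The logarithm is a fundamental solution of the fractional $p$-Laplacian when $sp=N$; see \cite{DQ} and \cite[Section~7]{LW}. Lemma \ref{lem:mean} localizes the identity used in \cite{LW}. Test functions made of a bubble and a Green function are standard in blow-up analysis \cite{Li,MM}. A positive second-order contribution of the bubble was found, in Hilbert settings with explicit bubbles, by Mancini and Martinazzi \cite{MMdisk}, Thizy \cite{Thizy}, and Chen and Deng \cite{CD}. We also use Widman's hole-filling \cite{Widman}, the truncation method of De Giorgi and Stampacchia, and the concentration-compactness arguments of Lions \cite{Lions}.

Section \ref{sec:identity} contains the energy identity and a gluing estimate. Section \ref{sec:profiles} introduces the profiles, and Section \ref{sec:test} constructs the test functions. Concentrating sequences are analyzed in Section \ref{sec:conc}, and the two theorems are proved in Section \ref{sec:proofs}.

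\section{An energy identity around the logarithm}\label{sec:identity}
\subsection{Preliminaries}
Put $m=\max\{2,p\}$, $d\mu=|x|^{-\beta}dx$, $Du(x,y)=u(x)-u(y)$, and
\[
 d\Pi=\al^{1-p}\frac{dx\,dy}{|x-y|^{2N}},\qquad E(u;A)=\int_{A\times A}|Du|^p\,d\Pi,\qquad E(u)=E(u;\R^N).
\]
From now on we replace $u$ by $\al^{1/q}u$. The constraint becomes $E(u)\le1$ and the exponent becomes $\theta|u|^q$. Since $\int_{\Omega^c}|x-y|^{-2N}dy\ge c/|\Omega|$, a function of finite energy vanishing outside $\Omega$ belongs to $X(\Omega)$, and $\|u\|_p^p\le C|\Omega|E(u)$. Theorem B gives
\begin{equation}\label{eq:weak}
 |\{|u|\ge h\}|\le C|\Omega|\exp\bigl(-h^qE(u)^{1-q}\bigr)\qquad(0\ne u\in X(\Omega),\ h>0).
\end{equation}
We shall use the pointwise inequality
\begin{equation}\label{eq:lattice}
 |D\min\{f,g\}|^p+|D\max\{f,g\}|^p\le|Df|^p+|Dg|^p .
\end{equation}
It holds by convexity, since the differences on the left lie between $Df$ and $Dg$ and have the same sum as these. In particular $E(\min\{u,h\})+E((u-h)_+)\le E(u)$. Next, if $0\le\zeta\le1$ is Lipschitz and constant outside a ball, then
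\begin{equation}\label{eq:cutoff}
 E(\zeta\psi)\le C E(\psi;\{\zeta>0\})+C_\zeta\int_{\{\zeta>0\}}|\psi|^p(1+|x|)^{-2N}dx .
\end{equation}
To see this, use $|D(\zeta\psi)|\le\zeta(y)|D\psi|+|\psi(x)||D\zeta|$ for $\zeta(x)\ge\zeta(y)$, and $p>N$.

Let $\omega_N$ be the volume of the unit ball, and define
\[
 v(x)=-N\log|x|,\qquad V_t=\{v>t\},\qquad A_j=V_j\setminus V_{j+1},\qquad d\sigma=\frac{dx}{\omega_N|x|^N}.
\]
Then $\sigma(A_j)=1$ and $d\mu=\omega_Ne^{-\theta v}d\sigma$. We write
\[
 \av wj=\int_{A_j}w\,d\sigma,\qquad \chi_j=\min\{1,(v-j)_+\},\qquad \tau_tw(x)=w(e^{-t/N}x).
\]
Dilations preserve $\Pi$ and $\sigma$, and $\tau_tv=v+t$. The radial integration formula \cite[Proposition~4.3]{PR}, \cite[Section~3]{LW} and orthogonal invariance give
\begin{equation}\label{eq:radial}
 \int F\bigl(x,Dv(x,y)\bigr)\,d\Pi=\frac12\int_{\R^N}\int_\R F(x,h)K(|h|)\,dh\,d\sigma(x)\qquad(F\ge0),
\end{equation}
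where $K(h)=\al^{1-p}N^{-2}k_N(h/N)$. By \eqref{eq:alpha}, $\int_0^\infty h^pK\,dh=1$. Also $K(h)=O(h^{-N-1})$ at zero and $K(h)=O(e^{-h})$ at infinity. Set
\[
 c_0=\int_0^\infty h^{p+1}K(h)\,dh,\qquad \varrho(r)=\int_r^\infty h^{p-1}K(h)\,dh .
\]
Since $\int_0^\infty\varrho=1$, the formulas
\[
 \nu_b^+(\psi)=\int_{V_b}\psi\,\varrho(v-b)\,d\sigma,\qquad \nu_a^-(\psi)=\int_{V_a^c}\psi\,\varrho(a-v)\,d\sigma
\]
define probability measures. As $p>N$, we have $\varrho(r)=O(r^{-\vartheta})$ at zero for some $\vartheta<1$, while $\varrho(r)=O(r^{p-1}e^{-r})$ at infinity. Hence the Lebesgue density of $\nu_0^+$ lies in $L^{1+\epsilon}(V_0)$ for some $\epsilon>0$. The inversion $x\mapsto x/|x|^2$ preserves $\Pi$ and exchanges $\nu_0^+$ and $\nu_0^-$. The Sobolev--Poincar\'e inequality on a ball \cite{DNPV} therefore gives, for $k\ge0$ and $1\le r<\infty$,
\begin{equation}\label{eq:ends}
 \begin{aligned}
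 \|\psi-\nu_0^+(\psi)\|_{L^r(V_{-k})}&\le C_{k,r}E(\psi;V_{-k})^{1/p},\\
 \|\psi-\nu_0^-(\psi)\|_{L^r(V_k^c,\,|x|^{-2N}dx)}&\le C_{k,r}E(\psi;V_k^c)^{1/p}.
 \end{aligned}
\end{equation}

\subsection{The identity}
For $-\infty\le a<b\le\infty$ let $\cN_{a,b}$ be the set of pairs $(x,y)$ which lie neither in $V_b\times V_b$ nor in $V_a^c\times V_a^c$. Here $V_{-\infty}=\R^N$ and $V_\infty=\emptyset$. Write $\xi=|Dv|^{p-2}Dv$.
\begin{lemma}\label{lem:mean}
Let $a<b$ be finite. If $D\psi\in L^p(\cN_{a,b},\Pi)$ and $\psi\in L^1(\nu_b^++\nu_a^-)$, then
\[
 \int_{\cN_{a,b}}\xi\,D\psi\,d\Pi=\nu_b^+(\psi)-\nu_a^-(\psi).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:radial}, $\int_{\cN_{a,b}}|Dv|^pd\Pi=b-a+c_0$, so the integral converges absolutely. Also $\psi$ is integrable on $V_a\setminus V_b$. Restrict to $|Dv|>\epsilon$. By antisymmetry the integral is then twice the integral of $\psi(x)\xi(x,y)$, and we integrate first in $y$ using \eqref{eq:radial}. For $x\in V_a\setminus V_b$ the result is zero, because the integrand is odd in $h$. For $x\in V_b$ the range is $h\ge\max\{\epsilon,v(x)-b\}$, which gives the weight $\varrho(\max\{\epsilon,v-b\})\,d\sigma$. For $x\notin V_a$ the weight is $-\varrho(\max\{\epsilon,a-v\})\,d\sigma$. Let $\epsilon\downarrow0$.
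\end{proof}
Introduce the nonnegative remainder and the defect
\begin{gather*}
 R(w)=|D(v+w)|^p-|Dv|^p-p\,\xi\,Dw,\\
 \cD_{a,b}(U)=E(U;V_a^c)+E(U;V_b)+\int_{\cN_{a,b}}R(U-v)\,d\Pi .
\end{gather*}
For $0<T<\infty$, the defect $\cD_{0,T}(U)$ is finite exactly when $E(U)$ is. In that case we integrate $|DU|^p=R(U-v)+p\,\xi DU-(p-1)|Dv|^p$ over $\cN_{0,T}$ and apply Lemma \ref{lem:mean}. This gives
\begin{equation}\label{eq:identity}
 E(U)=p\,\nu_T^+(U)-p\,\nu_0^-(U)-(p-1)(T+c_0)+\cD_{0,T}(U).
\end{equation}

\subsection{Local estimates and gluing}
The function $\Theta(r)=(1+r^2)^{p/2}-1$ is even and convex, and $\Theta(\lambda r)\le C\lambda^m\Theta(r)$ for $\lambda\ge1$. It is comparable to $|1+r|^p-1-pr$, so
\begin{equation}\label{eq:R}
 R(w)\asymp|Dv|^p\,\Theta(Dw/Dv).
\end{equation}
For $j,k\in\mathbb Z$ put $\widehat A_j=V_{j-1}\setminus V_{j+4}$ and
\[
 d_j(w)=\int_{\widehat A_j\times\widehat A_j}R(w)\,d\Pi,\qquad d_k^*(w)=\sum_{j\in\mathbb Z}e^{-|j-k|/2}d_j(w).
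\]
\begin{lemma}\label{lem:local}
One has
\begin{equation}\label{eq:poincare}
 \int_{A_j\cup A_{j+1}}\Theta(w-\av wj)\,d\sigma\le Cd_j(w).
\end{equation}
If $d_j(w)\le\Lambda$ and $1\le r<\infty$, then, with constants depending on $\Lambda$ but not on $j$,
\begin{gather*}
 |\av w{j+1}-\av wj|+\|w-\av wj\|_{L^r(A_j,\sigma)}\le C_rd_j(w)^{1/m},\\
 \int_{A_j}\exp\bigl(c|w-\av wj|^q\bigr)\,d\sigma\le C .
\end{gather*}
\end{lemma}
\begin{proof}
By dilation take $j=0$. On $(A_0\cup A_1)\times A_3$ we have $1\le|Dv|\le4$ and $d\Pi\ge c\,d\sigma\,d\sigma$. Thus \eqref{eq:R} and Jensen's inequality give $\int_{A_0\cup A_1}\Theta(w-\av w3)\,d\sigma\le Cd_0(w)$. A second use of Jensen's inequality bounds $\Theta(\av w0-\av w3)$, and \eqref{eq:poincare} follows. It implies the bound on $\av w1-\av w0$.

For $p\ge2$ we have $|r|^p\le C\Theta(r)$, and for $p<2$ we have $|r|^p\le C(\Theta(r)+\Theta(r)^{p/2})$. The measure $|Dv|^pd\Pi$ is finite on $\widehat A_0\times\widehat A_0$, so H\"older's inequality yields $E(w;\widehat A_0)^{1/p}\le Cd_0(w)^{1/m}$. By \eqref{eq:cutoff} and Jensen's inequality, $(\chi_{-1}-\chi_1)(w-\av w0)$ has energy at most $CE(w;\widehat A_0)$. Apply Theorem B to this function.
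\end{proof}
Suppose that $\cD_{a,b}(U)\le\Lambda$, where $a,b$ are integers or infinite, and let $w=U-v$. Since $R(w)\le C(|DU|^p+|Dv|^p)$ and the sets $\widehat A_j$ overlap at most five times,
\begin{equation}\label{eq:sum}
 \sup_{j\in\mathbb Z}d_j(w)+\sum_{a\le j\le b}d_j(w)\le C_\Lambda .
\end{equation}
Lemma \ref{lem:local} and H\"older's inequality then give
\begin{equation}\label{eq:drift}
 |\av wj-\av wi|\le C_\Lambda|j-i|^{1-1/m}\qquad(a\le i,j\le b).
\end{equation}
The point of the next lemma is that its bound is linear in the defects.
\begin{lemma}\label{lem:glue}
If $w=(1-\chi_k)(w_1-\av{w_1}k)+\chi_k(w_2-\av{w_2}k)$, then
\[
 \int_{\cN_{k,k+1}}R(w)\,d\Pi\le C\bigl(d_k^*(w_1)+d_k^*(w_2)\bigr).
\]
\end{lemma}
\begin{proof}
We may take $k=0$ and $\av{w_i}0=0$. A pair in $\cN_{0,1}$ with $|Dv|\le1$ lies in $\widehat A_0\times\widehat A_0$. Since $|D\chi_0|\le|Dv|$, it satisfies
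\[
 |Dw/Dv|\le\sum_{i=1,2}\bigl(|Dw_i/Dv|+|w_i(x)|\bigr).
\]
If $|Dv|>1$, then $|Dw/Dv|\le\sum_i(|w_i(x)|+|w_i(y)|)$. Moreover, $(x,y)\in\cN_{0,1}$ and $x\in A_j$ imply $|Dv|\ge|j|-1$. By \eqref{eq:R} and \eqref{eq:radial}, the integral is at most
\[
 C\sum_{i=1,2}\Bigl(d_0(w_i)+\sum_j(1+|j|)^pe^{-|j|}\int_{A_j}\Theta(w_i)\,d\sigma\Bigr).
\]
Chaining \eqref{eq:poincare} gives $\int_{A_j}\Theta(w_i)\,d\sigma\le C(1+|j|)^m\sum_{|l|\le|j|}d_l(w_i)$. Exchange the two summations to conclude.
\end{proof}

\section{Inner and outer profiles}\label{sec:profiles}
An \emph{inner profile} is a measurable function $Z$ with $\cD_{-\infty,0}(Z)<\infty$. An \emph{outer profile} is a measurable function $G\ge0$ with $\cD_{0,\infty}(G)<\infty$. Examples are $\min\{v,0\}$ and $v_+$, respectively. No equation is imposed on either. Guided by \eqref{eq:identity}, we define
\begin{gather*}
 \cF(Z)=\cD_{-\infty,0}(Z)+p\,\nu_0^+(Z),\qquad
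 \cG(G)=\cD_{0,\infty}(G)-p\,\nu_0^-(G)-(p-1)c_0,\\
 \cO(Z)=\frac1\theta\log\int_{\R^N}e^{\theta qZ}d\mu-(q-1)\cF(Z).
\end{gather*}
Since $(q-1)p=q$, adding a constant to $Z$ does not change $\cO(Z)$. Let $\rho_Z$ be the probability measure proportional to $e^{\theta qZ}d\mu$, and put $\kappa=\frac\theta2\min\{1,q-1\}\le\frac12$.
\begin{lemma}\label{lem:rho}
Let $\cD_{-\infty,0}(Z)\le\Lambda$. Then $e^{\theta qZ}\in L^1(\mu)$. With constants depending on $\Lambda$, the following hold for $k\ge0$, $t\in\R$, $1\le r<\infty$ and every $w$ with $\sup_jd_j(w)\le\Lambda$:
\begin{gather}
 \rho_Z(V_{-k}^c)\le Ce^{-\kappa k},\label{eq:tail}\\
 \int|w-\av w0|^r\,d\rho_Z\le C_r\sum_je^{-\kappa|j|/2}d_j(w)^{r/m},\label{eq:sob}\\
 \int\min\{(Z-t)^2,1\}\,d\rho_Z\ge c>0.\label{eq:var}
\end{gather}
\end{lemma}
\begin{proof}
Normalize $\av Z0=0$. We claim that
\[
 \av Zj=\min\{j,0\}+O(|j|^{1-1/m}).
\]
For $j\le0$ this is \eqref{eq:drift}. For $j\ge0$ it follows from $|\av Z{i+1}-\av Zi|^p\le CE(Z;A_i\cup A_{i+1})$ and H\"older's inequality. The exponential estimate of Lemma \ref{lem:local} now gives
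\[
 \|e^{\theta qZ-\theta v}\|_{L^2(A_j,\sigma)}\le C\exp\bigl(-2\kappa|j|+C|j|^{1-1/m}\bigr)\le Ce^{-\kappa|j|}.
\]
Jensen's inequality on $A_0$ bounds $\int e^{\theta qZ}d\mu$ from below. So $d\rho_Z/d\sigma$ obeys the same $L^2$ bound, which proves \eqref{eq:tail}. By Lemma \ref{lem:local},
\[
 \|w-\av w0\|_{L^{2r}(A_j,\sigma)}\le C_r\sum_{|i|\le|j|}d_i(w)^{1/m},
\]
and the Cauchy--Schwarz inequality on each $A_j$ gives \eqref{eq:sob}.

Finally, choose $M$ such that $|Z-\av Zj|\le M$ on a set $A_j'\subset A_j$ with $\sigma(A_j')\ge1/2$, for every $j$. Then choose $j_0<0$ with $\av Z{j_0}\le-2M-2$. Both choices depend on $Z$ only through $\Lambda$. The sets $A_0'$ and $A_{j_0}'$ have $\rho_Z$-measure at least $c$, and $|Z-t|\ge1$ on one of them.
\end{proof}

An inner profile can be replaced by a much better behaved one at an exponentially small cost.
\begin{proposition}\label{pr:bubble}
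For every inner profile $Z$ there are $C_1>0$ and $0<\delta\le\kappa/2$ with the following property. For every large integer $\ell$ there is an inner profile $Y$, bounded above, such that
\begin{gather*}
 Y=v\ \text{ on }V_{-\ell}^c,\qquad Y\le v+C_1\ \text{ on }\R^N,\\
 \cD_{-\infty,0}(Y)+|\nu_0^+(Y)|\le C_1,\qquad \cO(Y)\ge\cO(Z)-C_1e^{-\delta\ell}.
\end{gather*}
\end{proposition}
\begin{proof}
In this proof constants may depend on $Z$, but not on $\ell$.

\emph{Cutting the tail.}
Let $z=Z-v$. For integers $k\ge1$ put
\[
 Z_k=v+\chi_{-k}(z-\av z{-k}),\qquad t_k=\int_{V_{-k}^c\times V_{-k}^c}R(z)\,d\Pi .
\]
Then $Z_k=v$ outside $V_{-k}$, and $Z_k=Z-\av z{-k}$ on $V_{1-k}\supset V_0$. Lemma \ref{lem:glue} and \eqref{eq:tail} give
\begin{equation}\label{eq:cut}
 \begin{aligned}
 \cD_{-\infty,0}(Z_k)&\le\cD_{-\infty,0}(Z)-t_k+Cd_{-k}^*(z),\\
 \cO(Z_k)&\ge\cO(Z)+(q-1)t_k-Cd_{-k}^*(z)-Ce^{-\kappa k}.
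 \end{aligned}
\end{equation}
If $\cO(Z_k)\ge\cO(Z)$ for some $k$, take $Y=Z_k$ for all $\ell\ge k$, and $\delta=\kappa/2$. Otherwise put $b_j=d_{-j}(z)$ for $j\ge1$. This sequence is summable by \eqref{eq:sum}, and \eqref{eq:cut} implies
\[
 \sum_{j\ge k+4}b_j\le5t_k\le C\sum_{j\ge1}e^{-|j-k|/2}b_j+Ce^{-\kappa k}\qquad(k\ge1).
\]
Multiply by $e^{\delta k}$, where $0<\delta\le\kappa/2$, and sum over $1\le k\le n$. With $B_n=\sum_jb_je^{\delta\min\{j,n\}}<\infty$ we obtain
\[
 \frac1\delta\Bigl(e^{-4\delta}B_n-\sum_jb_j\Bigr)\le C(B_n+1),
\]
where $C$ is independent of $\delta$ and $n$. For small $\delta$ this bounds $B_n$, so $b_j\le Ce^{-\delta j}$. Consequently $d^*_{-k}(z)\le Ce^{-\delta k}$, and $\av z{-k}$ is bounded by Lemma \ref{lem:local}. In this case take $Y=Z_\ell$. In both cases $Y$ has all the required properties except the two pointwise upper bounds.

\emph{Cutting the top.}
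The function $|DY|^p$ is integrable over the pairs with at least one point in $V_{-\ell}$. By dominated convergence, the values of $\cD_{-\infty,0}$, $\nu_0^+$ and $\cO$ at $\min\{Y,M\}$ tend to their values at $Y$ as $M\to\infty$. So we may assume that $Y\le M$, where $M>0$ depends on $\ell$.

\emph{Comparison with the logarithm.}
For $h\ge0$ put
\begin{gather*}
 \varphi_h=(Y-v-h)_+,\qquad Y_h=Y-\varphi_h=\min\{Y,v+h\},\\
 f(h)=\int\varphi_h\,d\rho_Y,\qquad B(h)=\int R(\varphi_h)\,d\Pi .
\end{gather*}
The function $\varphi_h$ is bounded, has finite energy, and vanishes on $V_{-\ell}^c\cup V_M$. Apply Lemma \ref{lem:mean} on $\cN_{-\ell,0}$, then \eqref{eq:lattice}, and then Lemma \ref{lem:mean} on $\cN_{-\ell,M}$. This gives
\begin{align*}
 \cF(Y)-\cF(Y_h)&=\int_{\cN_{-\ell,M}}\bigl(|DY|^p-|DY_h|^p\bigr)\,d\Pi\\
 &\ge\int_{\cN_{-\ell,M}}\bigl(|D(v+\varphi_h)|^p-|Dv|^p\bigr)\,d\Pi=B(h).
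\end{align*}
By Jensen's inequality $\log\int e^{-\theta q\varphi_h}d\rho_Y\ge-\theta qf(h)$. Hence
\[
 \cO(Y_h)\ge\cO(Y)+(q-1)\bigl(B(h)-pf(h)\bigr).
\]
We claim that $B(h)\ge pf(h)$ for some $h\le C$. By \eqref{eq:ends} and \eqref{eq:sob} we have $f(0)\le C$, and there is $h_0\le C$ such that $\varphi_{h_0}$ vanishes on half of $A_0$. Suppose that $B<pf$ on $[h_0,h_1]$. On this interval $f>0$ and $d_j(\varphi_h)\le pf(h)\le C$. Since $\varphi_h$ vanishes on half of $A_0$, Lemma \ref{lem:local} gives $\av{\varphi_h}0\le Cf(h)^{1/m}$. Then \eqref{eq:sob} gives $\|\varphi_h\|_{L^{2m}(\rho_Y)}\le Cf(h)^{1/m}$. The function $f$ is Lipschitz, with $-f'(h)=\rho_Y(\{\varphi_h>0\})$ almost everywhere. By H\"older's inequality,
\[
 f\le Cf^{1/m}(-f')^{1-1/(2m)},\qquad\text{so}\qquad\bigl(f^{1/(2m-1)}\bigr)'\le-c .
\]
Thus $h_1\le C$, and the claim follows.

For such an $h$, the profile $Y_h$ has all the required properties. Its defect and its mean stay bounded because $\cF(Y_h)\le\cF(Y)$ and $0\le\nu_0^+(\varphi_h)\le\nu_0^+(|Y|)\le C$.
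\end{proof}

\section{Test functions above the concentration level}\label{sec:test}
To include the whole space we allow a term $\eta\|u\|_p^p$, $\eta\ge0$, in the energy. Such terms are read as zero when $\eta=0$. For an outer profile $G$ with $\eta\|G\|_p^p<\infty$ and an inner profile $Z$, define
\[
 \cL_\eta(G,Z)=\exp\Bigl(\theta\cO(Z)-\theta(q-1)\bigl(\cG(G)+\eta\|G\|_p^p\bigr)\Bigr).
\]
\begin{proposition}\label{pr:test}
For such $G$ and $Z$ there are $c,C>0$ and, for infinitely many positive integers $L$, functions $u_L$ such that
\begin{gather*}
 0\le u_L\le CL^{-1/p}G,\qquad E(u_L)+\eta\|u_L\|_p^p\le1,\\
 \int_{V_{L/2}}e^{\theta u_L^q}\,d\mu\ge\cL_\eta(G,Z)+\frac cL .
\end{gather*}
\end{proposition}
In particular $u_L$ vanishes wherever $G$ does. This is why Theorem \ref{th:main} needs no regularity of $\Omega$.
\begin{proof}
\emph{Choice of the scale.}
Let $w=G-v$, and let $C_1,\delta$ be as in Proposition \ref{pr:bubble}. For large $L$ put
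\[
 \ell=\lceil2\delta^{-1}\log L\rceil,\qquad a=L-2\ell,\qquad e_L=\sum_{|j-L|\le3\ell}d_j(w).
\]
Each $d_j(w)$ occurs in $O(\log j)$ of these sums, so $\sum_Le_L/\log L<\infty$ by \eqref{eq:sum}. Since $\sum_L1/(L\log L)=\infty$, we have $e_L=o(1/L)$ along a sequence $L\to\infty$. We restrict $L$ to this sequence. Since $e^{-\kappa\ell}\le L^{-4}$,
\begin{equation}\label{eq:quiet}
 d_a^*(w)+\sum_je^{-\kappa|j-L|/2}d_j(w)=o(1/L).
\end{equation}
Put $t=\av wa$. By \eqref{eq:drift} and Lemma \ref{lem:local},
\begin{equation}\label{eq:t}
 t=o(L),\qquad|\av wL-t|\le C\ell L^{-1/m}\le1 .
\end{equation}

\emph{Joining the profiles.}
Take $Y$ from Proposition \ref{pr:bubble} and set
\[
 F=(1-\chi_a)G+\chi_a\bigl(L+t+\tau_{-L}Y\bigr).
\]
Then $F-v-t=(1-\chi_a)(w-t)+\chi_aw_2$, where $w_2=\tau_{-L}(Y-v)$. The function $w_2$ vanishes outside $V_{L-\ell}$, so $\av{w_2}a=0$ and, by \eqref{eq:sum}, $d_a^*(w_2)\le Ce^{-\ell/2}=o(1/L)$. Let
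\[
 r_a=\int_{\cN_{a,\infty}}R(w)\,d\Pi,
\]
which tends to zero. In $\cD_{0,L}(F)$, the pairs in $V_a^c\times V_a^c$ contribute $\cD_{0,\infty}(G)-r_a$. Those in $V_{a+1}\times V_{a+1}$ contribute at most $\cD_{-\infty,0}(Y)$. The others contribute $o(1/L)$, by Lemma \ref{lem:glue} and \eqref{eq:quiet}. Also $\nu_L^+(F)=L+t+\nu_0^+(Y)$ and $\nu_0^-(F)=\nu_0^-(G)$. Hence \eqref{eq:identity} yields
\begin{equation}\label{eq:EF}
 E(F)\le L+pt+\cF(Y)+\cG(G)-r_a+o(1/L).
\end{equation}

\emph{Restoring the zeros of $G$.}
The saving $r_a$ in \eqref{eq:EF} pays for this step. Put
\[
 \lambda=1+\frac{2(C_1+2)}L,\qquad W=\bigl(\min\{F,\lambda G\}\bigr)_+,\qquad\varphi=(F/\lambda-G)_+ .
\]
Since $G\ge0$ and $Y$ is bounded above, $\varphi$ is bounded and vanishes outside $V_a$. By \eqref{eq:lattice} and $R(w+\varphi)\ge0$,
\[
 |DW|^p-|DF|^p\le\lambda^p\bigl(|DG|^p-|D(G+\varphi)|^p\bigr)\le\lambda^p\bigl(R(w)-p\,\xi\,D\varphi\bigr).
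\]
For finite $b>a$ we have $D\varphi\in L^p(\cN_{a,b})$, and Lemma \ref{lem:mean} gives $\int_{\cN_{a,b}}\xi D\varphi\,d\Pi=\nu_b^+(\varphi)\ge0$. Integrate over $\cN_{a,b}$ and let $b\to\infty$. As $W=F=G$ outside $V_a$, we get
\[
 E(W)\le E(F)+\lambda^pr_a=E(F)+r_a+o(1/L).
\]
Lemma \ref{lem:local} and \eqref{eq:drift} also give
\begin{equation}\label{eq:Gp}
 \int_{V_{L/2}}(1+G^p)\,dx\le CL^pe^{-L/2}=o(1/L),
\end{equation}
so $\eta\|W\|_p^p\le\eta\|G\|_p^p+o(1/L)$. Therefore, with some $\varepsilon_L=o(1/L)$,
\[
 E(W)+\eta\|W\|_p^p\le\Gamma:=L+pt+\cF(Y)+\cG(G)+\eta\|G\|_p^p+\varepsilon_L .
\]
By \eqref{eq:t}, $\Gamma/L\to1$. Thus $u_L=\Gamma^{-1/p}W$ has the first two properties.

\emph{The gain.}
Let $\Sigma=\{x\in V_{-\ell}:|\tau_Lw(x)-\av wL|\le1\}$. By \eqref{eq:tail}, \eqref{eq:sob} with $r=m$, and \eqref{eq:quiet},
\[
 \rho_Y(\Sigma^c)=o(1/L).
\]
On $\Sigma$, \eqref{eq:t} gives $\tau_LG\ge L+v+t-2\ge L/2$. Since $Y\le v+C_1$, it follows that
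\[
 \tau_LF=L+t+Y\le\tau_LG+C_1+2\le\lambda\,\tau_LG .
\]
So $\tau_LW=(L+t+Y)_+$ on $\Sigma$. The convex function $h\mapsto\Gamma^{1-q}h_+^q$ has second derivative at least $c/L$ on $[\Gamma-1,\Gamma+1]$. Hence
\[
 \Gamma^{1-q}h_+^q\ge qh-(q-1)\Gamma+\frac cL\min\{(h-\Gamma)^2,1\}\qquad(h\in\R).
\]
Insert $h=L+t+Y$. The terms linear in $t$ cancel, because $(q-1)p=q$. With $t'=\Gamma-L-t$ we find on $\Sigma$ that
\[
 (\tau_Lu_L)^q\ge L+qY-(q-1)\bigl(\cF(Y)+\cG(G)+\eta\|G\|_p^p+\varepsilon_L\bigr)+\frac cL\min\{(Y-t')^2,1\}.
\]
The dilation by $e^{-L/N}$ maps $\Sigma$ into $V_{L/2}$ and multiplies $\mu$ by $e^{-\theta L}$. Using \eqref{eq:var}, we conclude that
\begin{align*}
 \int_{V_{L/2}}e^{\theta u_L^q}d\mu
 &\ge\cL_\eta(G,Y)\,e^{-\theta(q-1)\varepsilon_L}\int_\Sigma\Bigl(1+\frac{c\theta}L\min\{(Y-t')^2,1\}\Bigr)d\rho_Y\\
 &\ge\cL_\eta(G,Y)\Bigl(1+\frac{c'}L-o(1/L)\Bigr),
\end{align*}
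with $c'>0$ independent of $L$. Since $\cO(Y)\ge\cO(Z)-C_1L^{-2}$, the proof is complete.
\end{proof}

\section{Concentrating sequences}\label{sec:conc}
We say that a sequence $u_n\ge0$ \emph{peaks at the origin} if there are integers $T_n\to\infty$ and constants $c,C>0$ such that, for large $n$,
\begin{equation}\label{eq:peak}
 |\{u_n^q>T_n-C\}\cap V_{T_n}|\ge ce^{-T_n}.
\end{equation}

\subsection{Locating the peak}
Let $u\in X(\Omega)$ and $E(u)\le1$. Symmetric decreasing rearrangement does not increase the energy \cite{AL}. Apply Theorem B to the rearranged function, with $\theta/2$ in place of $\theta$. The layer cake formula gives
\begin{equation}\label{eq:half}
 \int_0^\infty\bigl(e^t|\{|u|^q>t\}|\bigr)^{\theta/2}dt\le C|\Omega|^{\theta/2}.
\end{equation}
\begin{lemma}\label{lem:locate}
Let $|\Omega|<\infty$, $0\le u_n\in X(\Omega)$ and $E(u_n)\le1$. Suppose that $u_n\to0$ in measure and that $\liminf\int(e^{\theta u_n^q}-1)\,d\mu>0$. Then $u_n(x_n+\cdot)$ peaks at the origin for suitable points $x_n$. If $\beta>0$, one can take $x_n=0$.
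\end{lemma}
\begin{proof}
Put $f_n(t)=e^{\theta t}\mu(\{u_n^q>t\})$, so that $\int(e^{\theta u_n^q}-1)\,d\mu=\theta\int_0^\infty f_n$. Recall that $\mu(A)\le C|A|^\theta$ for every measurable $A$. Thus the $f_n$ are uniformly bounded by \eqref{eq:weak}, they tend to zero locally uniformly on $(0,\infty)$, and $\int_0^\infty f_n^{1/2}\le C$ by \eqref{eq:half}. For large $n$,
\begin{equation}\label{eq:level}
 c\le\int_1^\infty f_n\le C\sup_{t\ge1}f_n(t)^{1/2}.
\end{equation}
Hence $f_n(t_n)\ge c$ for some $t_n\to\infty$. Write $t=t_n$ and
\[
 U=t^{1/p}u_n,\qquad\psi=\min\{(\tau_tU-t+1)_+,1\}.
\]
Then $\mu(\{\psi=1\})\ge c$. Where $\psi>0$ we have $(\tau_tu_n)^q>t-q$, so $|\{\psi>0\}|\le C$ by \eqref{eq:weak}. It suffices to find a ball of fixed radius, centered at zero if $\beta>0$, which meets $\{\psi>0\}$ in measure at least $c$. Indeed, after translation \eqref{eq:peak} then holds with $T_n=\lfloor t_n\rfloor-k$ for a fixed $k$.

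If $\beta>0$, the part of $\{\psi=1\}$ in $\{|x|>r\}$ has $\mu$-measure at most $Cr^{-\beta}$. So a large centered ball works. If $\beta=0$, apply \eqref{eq:weak} to $\min\{U,t-1\}$ with $h=t-1$. This gives
\[
 E(\min\{U,t-1\})\ge(t-1)^p(t+C)^{1-p}\ge t-C'.
\]
Since $E(U)\le t$, it follows from \eqref{eq:lattice} that $E(\psi)\le C'$. Tile $\R^N$ by unit cubes $Q$. The Sobolev inequality on each cube gives
\[
 c\le\int\psi^{2p}\le\sup_Q\|\psi\|_{L^{2p}(Q)}^p\sum_Q\|\psi\|_{L^{2p}(Q)}^p\le C\sup_Q|\{\psi>0\}\cap Q|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Extraction of the profiles}
\begin{proposition}\label{pr:upper}
Let $\eta\ge0$, and let $u_n\ge0$ peak at the origin and satisfy $E(u_n)+\eta\|u_n\|_p^p\le1$. If $\eta=0$, assume also that $|\{u_n>0\}|$ is bounded. Then $\eta\|u_n\|_p^p\to0$. Along a subsequence, $T_n^{1/p}u_n$ converges almost everywhere to an outer profile $G$ with $\eta\|G\|_p^p<\infty$, and there is an inner profile $Z$ such that
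\[
 \limsup_n\int_{\{u_n>1\}}e^{\theta u_n^q}\,d\mu\le\cL_\eta(G,Z).
\]
\end{proposition}
\begin{proof}
Write $T=T_n$ and
\[
 U_n=T^{1/p}u_n,\qquad Z_n=\tau_TU_n-T,\qquad\Delta_n=\cD_{0,T}(U_n)+\eta\|U_n\|_p^p .
\]
By \eqref{eq:identity}, the constraint is equivalent to
\begin{equation}\label{eq:constraint}
 p\,\nu_0^+(Z_n)-p\,\nu_0^-(U_n)-(p-1)c_0+\Delta_n\le0 .
\end{equation}

\emph{Bounds and limits.}
By \eqref{eq:peak}, $Z_n\ge-C$ on a subset of $V_0$ of measure at least $c$. So \eqref{eq:ends} gives $\nu_0^+(Z_n)\ge-C-C\Delta_n^{1/p}$. It also gives $0\le\nu_0^-(U_n)\le C\Delta_n^{1/p}$. For $\eta>0$ this uses the $L^p$ term in $\Delta_n$. For $\eta=0$ it uses that $U_n$ vanishes on a subset of measure one of a fixed annulus in $V_0^c$. Inserting these bounds in \eqref{eq:constraint} gives $\Delta_n\le C+C\Delta_n^{1/p}$. Hence, by \eqref{eq:constraint} again,
\begin{equation}\label{eq:bounds}
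 \Delta_n+|\nu_0^+(Z_n)|+\nu_0^-(U_n)\le C .
\end{equation}
In particular $\eta\|u_n\|_p^p\le C/T\to0$.

Since $|DU_n|^p\le C(R(U_n-v)+|Dv|^p)$, the energies $E(U_n;V_k^c)$ and $E(Z_n;V_{-k})$ are bounded for each fixed $k$. By \eqref{eq:ends} and local compactness we may assume that $U_n\to G$ and $Z_n\to Z$ almost everywhere. As \eqref{eq:ends} holds for all $r$, we also have $\nu_0^-(U_n)\to\nu_0^-(G)$ and $\nu_0^+(Z_n)\to\nu_0^+(Z)$. In $\cD_{0,T}(U_n)$ keep only the disjoint sets $V_k^c\times V_k^c$ and $V_{T-k}\times V_{T-k}$, and rescale the second one. Apply Fatou's lemma and let $k\to\infty$. We get
\[
 \cD_{0,\infty}(G)+\cD_{-\infty,0}(Z)+\eta\|G\|_p^p\le\liminf_n\Delta_n .
\]
So $G$ and $Z$ are profiles, and $\cF(Z)+\cG(G)+\eta\|G\|_p^p\le0$ by \eqref{eq:constraint}. This means that
\begin{equation}\label{eq:mass}
 \int_{\R^N}e^{\theta qZ}d\mu\le\cL_\eta(G,Z).
\end{equation}
We now fix an integer $k\ge1$ and split the integral in the statement into three parts.

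\emph{The exterior $V_k^c$.}
By \eqref{eq:cutoff} and \eqref{eq:ends}, $E((1-\chi_k)U_n)\le C_k$. Hence $\psi_n=((1-\chi_k)u_n-\frac12)_+$ has energy tending to zero, and $|\{\psi_n>0\}|$ is bounded. By Theorem B, the integrals $\int_{\{\psi_n>0\}}e^{M_n\psi_n^q}d\mu$ are bounded for some $M_n\to\infty$. On $V_k^c\cap\{u_n>1\}$ we have $\psi_n\ge\frac12$ and $u_n\le2\psi_n$. So the contribution of this set tends to zero.

\emph{The neck $V_k\setminus V_{T-k}$.}
For $0\le j\le T$ and $h\ge0$, with $j_*=\min\{j,T-j\}$, we have
\begin{equation}\label{eq:power}
 T^{1-q}(j+h)^q\le j-cj_*+Ch+CT^{1-q}h^q,
\end{equation}
because $r-r^q\ge c\min\{r,1-r\}$ on $[0,1]$. Let $w=U_n-v$. By \eqref{eq:bounds} and \eqref{eq:ends}, $\av w0$ and $\av wT$ are bounded. For $k\le j<T-k$, \eqref{eq:drift} therefore gives
\[
 U_n\le j+Cj_*^{1-1/m}+|w-\av wj|\qquad\text{on }A_j.
\]
Since $u_n^q=T^{1-q}U_n^q$, it follows that
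\[
 u_n^q\le j-cj_*+Cj_*^{1-1/m}+C|w-\av wj|+CT^{1-q}|w-\av wj|^q\qquad\text{on }A_j .
\]
For large $n$, Lemma \ref{lem:local} yields $\int_{A_j}e^{\theta u_n^q}d\mu\le Ce^{-c'j_*}$. So the neck contributes at most $Ce^{-c'k}$, with constants independent of $k$.

\emph{The core $V_{T-k}$.}
After rescaling, the integral over the core is that of $\exp(\theta T^{1-q}(T+Z_n)^q-\theta T)$ over $V_{-k}$. This function tends to $e^{\theta qZ}$ almost everywhere. By \eqref{eq:power} it is at most $\exp(C|Z_n|+CT^{1-q}|Z_n|^q)$. The functions $\chi_{-k-1}Z_n$ have bounded energy, so Theorem B bounds this majorant in $L^2(V_{-k},\mu)$ for large $n$. By Vitali's theorem the integral tends to $\int_{V_{-k}}e^{\theta qZ}d\mu$.

Add the three parts, let $k\to\infty$, and use \eqref{eq:mass}.
\end{proof}

\section{Existence of extremals}\label{sec:proofs}
We first record the usual treatment of a nonzero limit; compare \cite{Lions} and \cite[Theorem~1.2(iv)]{LW}. Suppose that $E(u_n)\le1$, that $u_n\to u\ne0$ almost everywhere with $u\in L^p$, and that $|u_n|\le1$ outside a fixed set $A$ of finite measure. By \eqref{eq:lattice} and Fatou's lemma,
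\[
 \limsup_nE\bigl((|u_n|-1)_+\bigr)\le1-E(\min\{|u|,1\})<1 .
\]
Since $|u_n|^q\le(1+\epsilon)(|u_n|-1)_+^q+C_\epsilon$ for every $\epsilon>0$, Theorem B shows that
\begin{equation}\label{eq:lions}
 \limsup_n\int_Ae^{r\theta|u_n|^q}d\mu<\infty\qquad\text{for some }r>1 .
\end{equation}

\subsection{Sets of finite measure}
Let $\mathcal P_\beta(\Omega)$ be the set of outer profiles which vanish almost everywhere outside $\Omega-x_0$ for some $x_0$. Here $x_0\in\R^N$ is arbitrary if $\beta=0$, and $x_0=0$ if $\beta>0$.
\begin{proof}[Proof of Theorem \ref{th:main}]
The admissible set is bounded in $W^{s,p}(\R^N)$. On it the weak topology is metrizable, and weak convergence implies convergence in measure, by local compactness and $|\Omega|<\infty$.

Since $\mathcal S_\beta(\Omega)>0$, the strict inequality is clear if $\mathcal C_\beta(\Omega)=0$. Otherwise a diagonal argument gives admissible $u_n\ge0$ tending to zero in measure, with
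\[
 \int(e^{\theta u_n^q}-1)\,d\mu\to\mathcal C_\beta(\Omega)>0.
\]
The set $\{u_n\le1\}$ contributes $o(1)$ to this integral. Lemma \ref{lem:locate} and Proposition \ref{pr:upper} give points $x_n$ and profiles $G,Z$ such that, along a subsequence, $T_n^{1/p}u_n(x_n+\cdot)\to G$ almost everywhere and
\begin{equation}\label{eq:upper}
 \mathcal C_\beta(\Omega)\le\cL_0(G,Z).
\end{equation}
By \eqref{eq:drift}, $\av Gj\to\infty$ as $j\to\infty$. Hence
\[
 \liminf_n|(\Omega-x_n)\cap V_0|\ge|\{G>0\}\cap V_0|>0 .
\]
As $|\Omega|<\infty$, the points $x_n$ are bounded, and we may assume that $x_n\to x_0$. Then $\mathbf1_{\Omega-x_n}\to\mathbf1_{\Omega-x_0}$ in $L^1$, so $G\in\mathcal P_\beta(\Omega)$. The functions $u_L(\cdot-x_0)$ of Proposition \ref{pr:test} are therefore admissible. For large $L$,
\begin{equation}\label{eq:lower}
 \mathcal S_\beta(\Omega)\ge\int(e^{\theta u_L^q}-1)\,d\mu\ge\cL_0(G,Z)+\frac cL-Ce^{-\theta L/2}>\cL_0(G,Z).
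\end{equation}
Together with \eqref{eq:upper}, this proves $\mathcal S_\beta(\Omega)>\mathcal C_\beta(\Omega)$.

Now take any maximizing sequence. A subsequence $u_n$ converges weakly and almost everywhere to an admissible $u$, and $u\ne0$ by the strict inequality. By \eqref{eq:lions} and Vitali's theorem, $u$ is a maximizer. Every maximizer has energy one, since otherwise a multiple of it would do better. Uniform convexity of $L^p(\Pi)$ then gives $E(u_n-u)\to0$, and hence strong convergence. Finally, if $u$ is a maximizer, so is $|u|$. Thus $E(|u|)=E(u)$, which forces $u$ to have constant sign.
\end{proof}

\begin{corollary}\label{cor:level}
The number $\mathcal A_{N,s,\beta}=\sup_Ze^{\theta\cO(Z)}$, where $Z$ runs over the inner profiles, is positive and finite. For every measurable $\Omega$ of finite measure,
\[
 \mathcal C_\beta(\Omega)=\mathcal A_{N,s,\beta}\sup_{G\in\mathcal P_\beta(\Omega)}e^{-\theta(q-1)\cG(G)},
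\]
where the supremum of the empty set is zero.
\end{corollary}
\begin{proof}
The upper bound is \eqref{eq:upper}. For any $G\in\mathcal P_\beta(\Omega)$ and any $Z$, the functions $u_L(\cdot-x_0)$ are admissible and tend to zero almost everywhere, hence weakly. So \eqref{eq:lower} gives the lower bound. Taking $\Omega=V_0$ and $G=v_+$, we see from Theorem B that $\mathcal A_{N,s,\beta}<\infty$.
\end{proof}

\subsection{The whole space}
\begin{proof}[Proof of Theorem \ref{th:whole}]
If $p=2$, then $N=1$ and $s=1/2$, and the result is \cite[Theorem~1.2]{MM}; the normalizations are matched in \cite[Section~5]{LW}. Let $p\ne2$. In our normalization $\beta=0$, $\eta=\al^{1-p}$, and $\mathcal S$ is the supremum of $\int\Phi_p(|u|^q)$ under $E(u)+\eta\|u\|_p^p\le1$. Write
\[
 \Phi_p(t^q)=c_pt^p+H(t),
\]
where $c_p=1/(p-1)!$ if $p$ is an integer and $c_p=0$ otherwise. Then $H\ge0$, and $H(t)\le Ct^{p+\gamma}$ on $[0,1]$ for some $\gamma>0$.

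We first show that $\mathcal S>c_p/\eta$. Only integers $p\ge3$ need an argument, and we use the scaling of Ishiwata \cite{Ishiwata}. Fix $\phi\in C_c^\infty(\R^N)$ with $\eta\|\phi\|_p^p=1$. The function $(1+\epsilon E(\phi))^{-1/p}\epsilon^{1/p}\phi(\epsilon^{1/N}x)$ is admissible. The first two terms of $\Phi_p$ give it a value of at least $c_p/\eta-C\epsilon+c\epsilon^{q-1}$. This exceeds $c_p/\eta$ for small $\epsilon$, because $q<2$.

By rearrangement, choose a maximizing sequence of nonnegative radially nonincreasing functions $u_n\ne0$. We may assume that $u_n\to u$ almost everywhere and $\|u_n\|_p^p\to P\le1/\eta$. The bound $u_n(x)\le C|x|^{-N/p}$ shows that the sets $\{u_n>1\}$ lie in a fixed ball, and that $\int_{|x|>r}H(u_n)\to0$ uniformly in $n$ as $r\to\infty$.

If $u\ne0$, then \eqref{eq:lions} and Vitali's theorem give $\mathcal S=c_pP+\int H(u)$. Choose $r\ge1$ with $r^N\|u\|_p^p=P$. Then $u(\cdot/r)$ is admissible, and its value is $c_pP+r^N\int H(u)\ge\mathcal S$. So it is a maximizer.

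It remains to exclude $u=0$. In that case $\int_{\{u_n\le1\}}H(u_n)\to0$, so
\begin{equation}\label{eq:wholemass}
 \liminf_n\int_{\{u_n>1\}}e^{u_n^q}dx\ge\mathcal S-c_pP>0 .
\end{equation}
We use the level-set device of Lam and Lu \cite{LamLu}, in the form of \cite[Section~4.2]{LW}. Put $a_n=\|u_n\|_p$ and $\tilde u_n=(1-\eta a_n^p)^{-1/p}(u_n-a_n)_+$. Then $E(\tilde u_n)\le1$ and $|\{\tilde u_n>0\}|\le1$, and H\"older's inequality for two terms gives $u_n^q\le\tilde u_n^q+\eta^{1-q}$. The functions $f_n(t)=e^t|\{u_n^q>t\}|$ tend to zero locally uniformly on $(0,\infty)$. Hence \eqref{eq:half}, applied to $\tilde u_n$, bounds $\int_1^\infty f_n^{1/2}$. With \eqref{eq:wholemass} this gives \eqref{eq:level}, so $f_n(t_n)\ge c$ for some $t_n\to\infty$. Since the superlevel sets are centered balls, $u_n$ peaks at the origin.

Proposition \ref{pr:upper} and \eqref{eq:wholemass} now give $P=0$ and $\mathcal S\le\cL_\eta(G,Z)$ for some profiles $G,Z$. On the other hand, $e^{t^q}-\Phi_p(t^q)\le C(1+t^p)$ for $t\ge0$. By Proposition \ref{pr:test} and \eqref{eq:Gp},
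\[
 \mathcal S\ge\int_{V_{L/2}}\Phi_p(u_L^q)\,dx\ge\cL_\eta(G,Z)+\frac cL-C\int_{V_{L/2}}(1+G^p)\,dx>\cL_\eta(G,Z)
\]
for a suitable large $L$. This is a contradiction.
\end{proof}

\end{document}
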